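\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\lct}{lct}

\title{Genera of boundary divisors on log Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a boundary component with coefficient $\ge t$ on a log Calabi--Yau fibration of any fixed dimension, and suppose $D$ is contracted to a point. We bound $h^{p,0}(D)$, and the plurigenera of every $p$-fold dominated by $D$, as soon as $t$ exceeds the largest lc threshold below $1$ in dimension $p$. This condition is optimal for every $p$. We also extend the gonality and genus bounds of Birkar and Loginov to all dimensions, without the Fano type hypothesis, and find the optimal bounds on 3-folds.
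\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A boundary component with coefficient $1$ on a log Calabi--Yau pair is again of Calabi--Yau type, by adjunction. For smaller coefficients this fails badly: every hyperelliptic curve occurs with coefficient $\frac12$ on a log Calabi--Yau surface. We determine, in every dimension, how large the coefficient must be to keep the genera of the component bounded.

Let $(X,B)\to Z$ be a log Calabi--Yau fibration, and let $D$ be a component of $B$ with coefficient $\ge t>0$ which is contracted to a point. Birkar and Loginov \cite[Theorem 1.3]{BL21} treated the case in which $X$ is a 3-fold of Fano type over $Z$ and $\dim Z\ge1$. They proved that $D$ is birationally ruled over a curve of bounded gonality, whose genus is bounded if $t>\frac12$ and is at most $1$ if $t=1$.

In higher dimension, Birkar and Qu \cite{BQ24} showed that $D$ has a fibration with rational fibres over a bounded base when it is the reduction of a fibre of a klt Fano fibration over a curve with $\epsilon$-lc general fibres. That hypothesis excludes the examples responsible for the threshold $\frac12$. There are also bounds on the number of components of the general fibres of a boundary divisor over its image \cite{BQ25,BQ26,JQ26}. These can be viewed as the analogue, for forms of degree zero, of the problem studied here.

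Our first result removes the assumptions on $\dim X$ and $\dim Z$, and the Fano type assumption, from the theorem of Birkar and Loginov. Hodge numbers always refer to a smooth projective model.

\begin{thm}\label{t-curves}
Fix a natural number $d$ and a real number $t>0$. Let $(X,B)\to Z$ be a log Calabi--Yau fibration with $\dim X=d$, and let $D$ be a component of $B$ with coefficient $\ge t$ contracted to a point. Let $C$ be a smooth projective curve dominated by $D$. Then
\begin{enumerate}
\item $\gon(C)$ is bounded in terms of $d,t$;
\item if $t>\frac12$, then $h^{1,0}(D)$, and hence $g(C)$, is bounded in terms of $d,t$;
\item if $t=1$, then $g(C)\le1$.
\end{enumerate}
\end{thm}

Curves see only a small part of a higher-dimensional $D$, and the rest is governed by a sequence of thresholds. Let $\lambda_p$ be the largest number smaller than $1$ of the form $\lct_y(Y;G)$, where $y\in Y$ is a klt singularity of dimension $p$ and $G$ is an effective integral $\Q$-Cartier divisor. It exists by \cite{HMX14}. The first values are
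\[
\lambda_1=\tfrac12,\qquad \lambda_2=\tfrac56,\qquad \lambda_3=\tfrac{41}{42};
\]
see \cite{Ko94,Pr01}. We call a projective variety $Y$ \emph{$K$-trivial} if it has canonical singularities and $K_Y\sim0$; a point is allowed. The following is our main result.

\begin{thm}\label{t-main}
Fix natural numbers $d,p$ and a real number $t>\lambda_p$. There is a number $N$ with the following property. Let $(X,B)\to Z$ be a log Calabi--Yau fibration with $\dim X=d$, and let $D$ be a component of $B$ with coefficient $\ge t$ contracted to a point. Let $C$ be a non-uniruled smooth projective variety of dimension $\le p$ dominated by $D$. Then
\begin{enumerate}
\item $h^{q,0}(D)\le N$ for every $q\le p$;
\item $C$ is dominated by a product $P\times Y$ of dimension $<d$, where $P$ is a projective variety of degree $\le N$ and $Y$ is $K$-trivial;
\item if $\kappa(C)\ge0$, then $h^0(C,mK_C)\le Nm^{\kappa(C)}$ for every $m\ge1$; in particular, those $C$ which are of general type form a birationally bounded family;
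\item if $t=1$, then $h^{q,0}(D)\le\binom{d-1}{q}$ for every $q$, and $h^0(C,mK_C)\le1$ for every $m\ge1$.
\end{enumerate}
\end{thm}

The other coefficients of $B$ are arbitrary real numbers, and the threshold does not depend on $d$. The most important choice of $C$ is the base of the maximal rationally connected (MRC) fibration of $D$. The threshold cannot be lowered, even in the Fano type case.

\begin{thm}\label{t-sharp}
Let $p\ge1$ and $d\ge p+2$. There are Fano type log Calabi--Yau fibrations $(X,B)\to Z$ with $\dim X=d$ and $\dim Z\ge1$, and components $D$ of $B$ with coefficient $\lambda_p$ contracted to a point, such that $D$ is birational to $\PP^{d-1-p}\times C$ with $\dim C=p$ and $h^{p,0}(D)=h^0(C,K_C)$ arbitrarily large.
\end{thm}

When $\dim Z\ge1$, the divisor $D$ is uniruled or can be given coefficient $1$ (Lemma \ref{l-local}). So for $d\ge3$ and $\dim Z\ge1$, the condition $t>\lambda_{d-2}$ is exactly what is needed to bound all the $h^{q,0}(D)$ and all the plurigenera of the MRC base. It reads $t>\frac12$ for 3-folds, $t>\frac56$ for 4-folds, and $t>\frac{41}{42}$ for 5-folds.

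On 3-folds we also obtain the best possible constants. They agree with those found in \cite{BL21} for surfaces.

\begin{thm}\label{t-3fold}
Let $(X,B)\to Z$ be a log Calabi--Yau fibration with $\dim X=3$ and $\dim Z\ge1$, and let $D$ be a component of $B$ with coefficient $\ge t>0$ contracted to a point. Then either $D$ has Kodaira dimension zero, or $D$ is birational to $\PP^1\times C$ for a smooth projective curve $C$ with
\[
\gon(C)\le\Big\lfloor\frac3t\Big\rfloor-1,
\qquad\text{and}\qquad
g(C)\le\Big\lfloor\frac{2}{2t-1}\Big\rfloor-1\quad\text{if } t>\tfrac12 .
\]
For every $t\le1$ in the respective range, each bound is attained on a Fano type fibration over a curve.
\end{thm}

We outline the proof of Theorem \ref{t-main}. As in \cite{BL21}, we run an MMP which is positive on a divisor $S$ with coefficient $1$, and apply adjunction to $S$. Using the ACC for lc thresholds, we arrange that $D$ is fibred over a base of positive dimension, with $S$ ample on the fibres. For $t>\lambda_p$ we then prove a Lefschetz theorem: forms of degree $<p$ on a resolution of a fibre are detected by its intersection with $S$. We have no bound on the number of components of $D\cap S$. However, by induction the fibre carries boundedly many forms, so boundedly many components suffice.

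We do not study the degree of irrationality of $D$, and our constants are not explicit in higher dimension. The factor $Y$ in Theorem \ref{t-main} is needed in general (Example \ref{e-K}). We do not know whether the Fano type hypothesis gives more.

\begin{question}
In Theorem \ref{t-main}, suppose $X$ is of Fano type over $Z$ and $C$ is the MRC base of $D$. Is $C$ birationally bounded even when it is not of general type?
\end{question}

\section{Examples}

\begin{exam}\label{e-K}
Every smooth $K$-trivial variety $Y$ occurs with coefficient $1$ on the fibration $(Y\times\A^1,Y\times0)\to\A^1$. So the MRC bases of our divisors are not birationally bounded.
\end{exam}

\begin{exam}\label{e-3fold}
We adapt \cite[Examples 2.1 and 2.3]{BL21} to show that Theorem \ref{t-3fold} is sharp. Let $C\subset V$ be one of the following:
\begin{itemize}
\item a smooth curve of degree $n=\rddown{3/t}$ in $\PP^2$, which has gonality $n-1$;
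\item for $t>\frac12$, a general curve of degree $2n$ in $\PP(1,1,n)$ with $n=\rddown{2/(2t-1)}$, which has genus $n-1$.
\end{itemize}
In both cases $-(K_V+tC)$ is semi-ample. Adding a general member to $tC$ gives a log Calabi--Yau pair $(V,\Delta)$. Blow up $C\times0$ on $(V\times\A^1,\Delta\times\A^1+V\times0)$. The exceptional divisor is ruled over $C$ and has coefficient $t$ in the crepant boundary. As this coefficient is positive, the blowup is again of Fano type over $\A^1$.
\end{exam}

\begin{exam}\label{e-sharp}
Here we prove Theorem \ref{t-sharp}. We use Lemma \ref{l-gap} below. It is enough to treat $d=p+2$, since we can multiply $X$ by a projective space with its toric boundary.

\emph{Step 1.} Let $y\in Y$ and $G$ realise $c:=\lambda_p$. Passing to index one covers and shrinking, we assume that $(Y,cG)$ is lc, that $G=\{g=0\}$, and that $\OO_Y(K_Y)$ has a generator $\omega$. The threshold of $g+z^n$ on $Y\times\A^1$ is $\min\{1,c+\frac1n\}$, because the ideal $(g,z^n)$ becomes monomial on the product of $\A^1$ with a log resolution of $(Y,G)$. Hence the sequence $\lambda_p$ is strictly increasing.

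We claim that, near $y$, the pair $(Y,cG)$ has a unique lc place $F$, and that its centre is $y$ (cf.\ \cite[Proposition 1.3]{Pr01}). This is clear for $p=1$. Let $p\ge2$. Since $c>\lambda_{p-1}$, a general hyperplane section meets no lc centre, so we can assume $y$ is the only one. By \cite[proof of Lemma 1]{X14}, some lc place $F$ is the exceptional divisor of a plt blowup $Y'\to Y$. Let $G'$ be the birational transform of $G$. Then $(Y',F+cG')$ is lc, so $(Y',F+G')$ is lc near $F$ by Lemma \ref{l-gap}. As $(Y',F)$ is plt and $c<1$, the pair $(Y',F+cG')$ is plt near $F$. This proves the claim.

\emph{Step 2.} Let $w=\operatorname{ord}_Fg$, and let $a=cw$ be the log discrepancy of $F$ over $Y$. These are integers with $0<a<w$. View $F$ as a divisor on a log resolution of $(Y,G)$. At its generic point write
\[
g=\xi u^w,\qquad \omega=u^{a-1}\,du\wedge\theta,
\]
where $u$ is an equation of $F$. We restrict $\xi$ and $\theta$ to $F$. The residue of $\omega^{\otimes w}/g^a$ along $F$ is $\theta^{\otimes w}/\xi^a$. By Step 1 its divisor is $-w\Delta_F$, where $\Delta_F$ has simple normal crossing support and coefficients $<1$. Let $M$ be a smooth projective model of a component of the cover $v^w=\xi$ of $F$. The top form $\alpha=\theta/v^a$ on $M$ is square integrable, hence holomorphic.

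\emph{Step 3.} Let $k\ge2$, and let $h(x_1,x_2)$ be a general homogeneous polynomial of degree $kw$. On a small neighbourhood $Z$ of $(y,0)$ in $Y\times\A^2$, put
\[
B_Z=c\{g=h\}+\{x_1=0\}+\{x_2=0\}.
\]
Applying inversion of adjunction twice shows that $(Z,B_Z)$ is lc. Over the generic point of $F$, take the weighted blowup of $(u,x_1,x_2)$ with weights $(k,1,1)$. Its exceptional divisor has log discrepancy $ka+2-ckw-2=0$. In the coordinates $u'=u/x_1^k$ and $x=x_2/x_1$, it meets the birational transform of $\{g=h\}$, generically transversally, along the irreducible $p$-fold
\[
T=\{\xi u'^w=h(1,x)\}.
\]
Blowing up $T$ gives a divisor $D$ over $(y,0)$, birational to $\PP^1\times T$, with log discrepancy $1-c$. For small $\delta>0$, the pair $(Z,(1-\delta)B_Z)$ is klt and $D$ has log discrepancy $<1$ for it. So by \cite[Corollary 1.4.3]{BCHM10} there is a Fano type contraction $X\to Z$ extracting only $D$. The crepant pullback $B$ of $B_Z$ contains $D$ with coefficient $c$.

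\emph{Step 4.} Let $\Gamma$ be the smooth projective curve $s^w=h(1,x)$. The forms $\beta_j=x^js^{a-w}dx$ are holomorphic on $\Gamma$ for $0\le j\le k(w-a)-2$. Setting $u'=s/v$ gives a generically finite map $M\times\Gamma\bir T$, under which
\[
\frac{u'^a\,x^j}{h(1,x)}\ \theta\wedge dx
\]
pulls back to $\alpha\wedge\beta_j$. These forms are therefore holomorphic on a smooth projective model $C$ of $T$. Thus $h^0(C,K_C)\ge k(w-a)-1$, which is unbounded.
\end{exam}

\section{Preliminaries}

\subsection{Conventions}
We use the standard terminology for pairs, adjunction and the MMP \cite{KM98,Ko13}. The normalisation of $V$ is denoted $V^\nu$. A \emph{log Calabi--Yau fibration} $(X,B)\to Z$ consists of an lc pair and a contraction of normal quasi-projective varieties with $K_X+B\sim_\R0/Z$. When $Z$ is a point we speak of a \emph{log Calabi--Yau pair}. The fibration is of \emph{Fano type} if $-(K_X+\Delta)$ is ample over $Z$ for some klt pair $(X,\Delta)$.

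A \emph{$(d,t)$-divisor} is a component of $B$ with coefficient $\ge t$, contracted to a point, on a log Calabi--Yau fibration with $\dim X=d$. The conditions defining such a fibration are rational polyhedral in the coefficients of $B$. So $B$ is a convex combination of $\Q$-boundaries $B_i$ with $(X,B_i)$ lc and $K_X+B_i\sim_\Q0/Z$, and one of them contains the given component with coefficient $\ge t$. \emph{From now on all boundaries are rational.}

\subsection{Forms and rational curves}
For a projective variety $V$, let $H^{q,0}(V)$ be the space of holomorphic $q$-forms on a smooth projective model. If $E\subset V$ is a subvariety not contained in the singular locus, there is a restriction map $H^{q,0}(V)\to H^{q,0}(E)$. We say $V$ \emph{dominates} $C$ if there is a dominant rational map $V\bir C$. In that case $h^{q,0}(C)\le h^{q,0}(V)$.

A point is not uniruled. MRC fibrations are taken on smooth models. The MRC base of $V$ is not uniruled \cite{GHS03} and has the same $h^{q,0}$ as $V$. Every dominant map from $V$ to a non-uniruled variety factors through it.

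\subsection{Degrees}\label{s-degree}
We say $P$ has \emph{degree $\le N$} if it is birational to a subvariety of degree $\le N$ in a projective space. In bounded dimension such varieties have smooth models in a bounded family.

Let $X$ be a normal projective $n$-fold, $H$ a very ample divisor, and $B\ge tD$ a boundary with $K_X+B\sim_\Q0$. Adjunction to a general curve section gives
\[
tD\cdot H^{n-1}\le-K_X\cdot H^{n-1}\le(n-1)H^n+2 .
\]
So $D$ has bounded degree if $X$ lies in a bounded family and $t$ is fixed.

\subsection{Results used}
Besides \cite{BCHM10}, we rely on the following theorems.
\begin{itemize}
\item[(R1)] In fixed dimension, and with coefficients in a fixed DCC set, lc thresholds satisfy the ACC, and only finitely many coefficients occur on log Calabi--Yau pairs \cite[Theorems 1.1 and 1.5]{HMX14}.
\item[(R2)] If $(X,B)\to Z$ is a $\Q$-factorial dlt log Calabi--Yau fibration and $0\le A\le B$, then any MMP on $K_X+B-A$ over $Z$ with scaling of an ample divisor terminates \cite[Theorem 1.1]{B12}.
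\item[(R3)] Fix $d$ and a rational $t$. There is $n$ such that, if $X$ is a klt Fano $d$-fold, $D$ is a prime divisor, $(X,tD)$ is lc and $-(K_X+tD)$ is nef, then $n(K_X+B^+)\sim0$ for some lc pair $(X,B^+)$ with $B^+\ge tD$ \cite[Theorem 1.7]{B19}.
\item[(R4)] Fix $d$ and $\epsilon>0$. The $\epsilon$-lc Fano $d$-folds are bounded \cite[Theorem 1.1]{B21}. The rationally connected $d$-folds underlying $\epsilon$-lc log Calabi--Yau pairs are bounded up to isomorphism in codimension one \cite[Theorem 1.6]{B23}.
\item[(R5)] A klt log Calabi--Yau pair has a finite quasi-\'etale cover of the form $(R,B_R)\times Y$, with $R$ rationally connected and $Y$ $K$-trivial \cite[Theorem 1.3]{MW21}.
\item[(R6)] If $(R,\Delta)$ is projective klt, $R$ is rationally connected and $K_R+\Delta$ is pseudo-effective, then $K_R+\Delta$ is $\Q$-linearly equivalent to an effective divisor. This is \cite[Theorem 4.1]{G15}, whose ACC hypotheses are (R1).
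\end{itemize}

\section{Restriction to the reduced boundary}

This section contains the Lefschetz theorem and explains the role of $\lambda_p$.

\begin{lem}\label{l-gap}
Let $X$ be klt of dimension $\le p+1$, and let $S,D$ be effective integral $\Q$-Cartier divisors. If $(X,S+tD)$ is lc for some $t>\lambda_p$, then $(X,S+D)$ is lc near $S$.
\end{lem}

\begin{proof}
We use induction on $\dim X$. On a curve, $S$ and $D$ are disjoint. In general the question is local, so after taking index one covers we can assume that $K_X,S,D$ are Cartier. Write $K_{S^\nu}+R=(K_X+S)|_{S^\nu}$. Then $R$ is integral and $(S^\nu,R+tD|_{S^\nu})$ is lc.

Let $(Y,R_Y)$ be a $\Q$-factorial dlt model of $(S^\nu,R)$, and let $G$ be the pullback of $D$. Then $Y$ is klt of dimension $\le p$, the divisors $R_Y,G$ are integral, and $(Y,R_Y+tG)$ is lc. Near $R_Y$, the pair $(Y,R_Y+G)$ is lc by induction. Away from $R_Y$, it is lc because $t>\lambda_p\ge\lambda_{\dim Y}$; the last inequality follows by taking products with affine spaces. So $(S^\nu,R+D|_{S^\nu})$ is lc, and we conclude by inversion of adjunction \cite{Kk07}.
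\end{proof}

\begin{lem}\label{l-codim2}
Let $X$ be klt, and let $S,D$ be reduced $\Q$-Cartier divisors with $(X,S+tD)$ lc for some $t>0$. Let $E$ be a component of $S\cap D$, and let $\ell$ be the number of branches of $D$ at a general point of $E$. Then $S$ is smooth at the generic point of $E$, and the coefficient $\mu$ of $E$ in the different of $tD$ on $S^\nu$ satisfies $\ell t\le\mu\le1$. If $t>\frac12$, then $D$ is also smooth at the generic point of $E$.
\end{lem}

\begin{proof}
Cutting by general hyperplanes, we can assume $X$ is a surface germ and $E$ is a point. Since $D$ passes through $E$, the pair $(X,S)$ is plt there. So it is analytically a quotient of $(\C^2,\{x=0\})$ by a cyclic group of some order $m$ acting freely outside the origin \cite[Theorem 4.15]{KM98}. Let $e\ge\ell$ be the intersection number of $\{x=0\}$ with the preimage of $D$. Then $\mu=1-\frac1m+\frac{et}m\le1$. Thus $et\le1$, and hence $\mu\ge et$. If $t>\frac12$, then $e=1$, so the preimage of $D$ is a smooth curve, and so is its quotient $D$.
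\end{proof}

\begin{prop}\label{p-lef}
Let $X$ be klt, and let $S,D$ be reduced $\Q$-Cartier divisors with $(X,S+tD)$ lc for some $t>\lambda_p$. Let $F$ be a projective component of $D$ on which $S$ is ample, and let $E_i$ be the components of $F\cap S$. Let $0\le b<\min\{p,\dim F\}$. Then
\begin{enumerate}
\item the restriction map $H^{b,0}(F)\to\bigoplus_iH^{b,0}(E_i)$ is injective;
\item every dominant map $F\bir C$ to a non-uniruled projective variety of dimension $b$ restricts to a dominant map on some $E_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The restrictions make sense by Lemma \ref{l-codim2}.

\emph{Step 1.} Suppose $\dim F\ge b+2$, and let $H$ be a general hyperplane section of $X$. The hypotheses hold for $H$, $S|_H$, $D|_H$ and $F\cap H$. A given non-zero $b$-form stays non-zero on $F\cap H$, and a given dominant map to $C$ stays dominant. The generic points of $E_i\cap H$ are general points of $E_i$, so the conclusions for $F\cap H$ imply those for $F$. Hence we can assume $\dim F=b+1$. Then $\dim X\le p+1$, and $(X,S+D)$ is lc near $S$ by Lemma \ref{l-gap}.

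\emph{Step 2.} Write $K_{F^\nu}+\Delta=(K_X+D)|_{F^\nu}$ and $A=S|_{F^\nu}$. Then $\Delta\ge0$, the $\Q$-divisor $A$ is effective and ample, and $(F^\nu,\Delta+A)$ is lc on a neighbourhood $U$ of the support of $A$. Take a resolution $\pi\colon\tilde F\to F^\nu$ on which the support $\Sigma=\sum\Sigma_j$ of $\pi^*A$ has simple normal crossings. The non-exceptional $\Sigma_j$ are the birational transforms of the $E_i$.

We claim that every exceptional $\Sigma_j$ is uniruled. Its log discrepancy for $(U,\Delta)$ is at least its coefficient in $\pi^*A$, so it is positive. Therefore $\Sigma_j$ is exceptional over a $\Q$-factorial dlt model of $(U,\Delta)$. The variety underlying this model is klt, and exceptional divisors over klt varieties are uniruled by \cite[Corollary 1.5]{HM07}.

\emph{Step 3.} Let $\alpha\in H^{b,0}(F)$ vanish on every $E_i$. The exceptional $\Sigma_j$ are uniruled of dimension $b$, so $\alpha$ vanishes on every $\Sigma_j$. By \cite[Proposition 8.2.7]{D74}, the maps
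\[
H^b(\tilde F,\C)\to H^b(\Sigma,\C)\qquad\text{and}\qquad H^b(\tilde F,\C)\to\bigoplus_jH^b(\Sigma_j,\C)
\]
have the same kernel. So the class of $\bar\alpha$ vanishes in $H^b(\Sigma,\C)$, and its image in $H^b(\OO_{\tilde F})$ vanishes in $H^b(\OO_\Sigma)$. For small $\delta>0$ we have $\Sigma=\lceil\delta\pi^*A\rceil$. Kawamata--Viehweg vanishing and Serre duality then give $H^b(\OO_{\tilde F}(-\Sigma))=0$. Hence $\bar\alpha$ vanishes in $H^b(\OO_{\tilde F})$, and $\alpha=0$. This proves (i).

\emph{Step 4.} For (ii), choose $\tilde F$ so that $\tilde F\to C$ is a morphism. The big divisor $\pi^*A$ meets its general fibres, so some $\Sigma_j$ dominates $C$. This $\Sigma_j$ is generically finite over $C$, hence not uniruled. By Step 2 it is the transform of some $E_i$.
\end{proof}

\section{Preparations}

\subsection{Calabi--Yau varieties}
The next two lemmas are standard.

\begin{lem}\label{l-cy}
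If $(V,\Delta)$ is a log Calabi--Yau pair, then the MRC base of $V$ is dominated by a $K$-trivial variety of dimension $\le\dim V$.
\end{lem}

\begin{proof}
For klt pairs this follows from (R5). Otherwise pass to a $\Q$-factorial dlt model and run an MMP on $K_V+\Delta-\rddown\Delta\sim_\Q-\rddown\Delta$. It ends with a Mori fibre space whose base is dominated by a component $S$ of $\rddown\Delta$. The general fibres are rationally connected, so the MRC base of $S$ dominates that of $V$. Now use adjunction to $S^\nu$ and induction on dimension.
\end{proof}

\begin{lem}\label{l-tensor}
Let $\tilde Y$ be a resolution of a $K$-trivial variety $Y$. For each $k$, evaluation at a general point is injective on $H^0(\tilde Y,(\Omega^1_{\tilde Y})^{\otimes k})$. In particular $h^{q,0}(Y)\le\binom{\dim Y}q$.
\end{lem}

\begin{proof}
Assume $\dim Y>0$. Let $\Gamma\subset Y$ be a general complete intersection curve of large degree. It lies in the smooth locus, and restriction to $\Gamma$ is injective on the given space of sections. As $Y$ is not uniruled, $\Omega^1_Y|_\Gamma$ is nef \cite{Mi87}. Its tensor powers are nef of degree zero, so their non-zero sections vanish nowhere. Hence evaluation at a point of $\Gamma$ is injective, and this is an open condition.
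\end{proof}

\subsection{Extremal models}\label{s-ext}
An \emph{extremal $(d,t)$-model} consists of a log Calabi--Yau fibration $f\colon(X,B)\to W$ and distinct projective prime divisors $S,D$ on $X$ such that
\begin{itemize}
\item $X$ is $\Q$-factorial and klt of dimension $d$, and $B\ge S+tD$;
\item $\rho(X/W)=1$, and $f$ is either of fibre type or birational with exceptional divisor $D$;
\item $S$ is ample over $W$, and $(K_X+B)|_{S^\nu}\sim_\Q0$;
\item $T:=f(D)$ has positive dimension.
\end{itemize}
We call $D$ the divisor of the model. We always write $E$ for a component of $D\cap S$, and $F$ for a component of a general fibre of $D\to T$.

By Lemma \ref{l-codim2} and adjunction to $S^\nu$, each $E$ is birational to a $(d-1,t)$-divisor. Next, intersect $X$ with the pullbacks of $\dim T$ general hyperplane sections of $W$, and let $X_0$ be a connected component meeting $D$. Write $B_0,S_0,D_0$ for the restrictions. Then $X_0$ is klt, $(X_0,B_0)$ is lc, and $S_0,D_0$ are reduced and $\Q$-Cartier. The components of $D_0$ are components of general fibres of $D\to T$. In particular, $F$ is a $(d-\dim T,t)$-divisor.

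If $\dim F=0$, then $T=W$ and the general fibre of $f$ is $\PP^1$. Since $B$ has degree $2$ on it, $S$ is generically finite over $W$ and $\deg(D/W)\le1/t$.

\begin{lem}\label{l-uniruled}
In an extremal $(d,t)$-model with $t>\lambda_p$, suppose $1\le\dim F<p$. Then $F$ is uniruled.
\end{lem}

\begin{proof}
It is enough to show that $-(K_X+D)$ is ample over $W$. Indeed, adjunction on $X_0$ then gives $\Delta\ge0$ with $-(K_{F^\nu}+\Delta)$ ample, and \cite{MM86} applies.

Suppose $T\ne W$. Then $-D$ is nef over $W$, and so is every prime divisor other than $D$. If $\mu$ is the coefficient of $D$ in $B$, then
\[
-(K_X+D)\equiv S+(B-S-\mu D)-(1-\mu)D
\]
over $W$, and this is ample over $W$.

Suppose $T=W$. Then $X_0$ is a general fibre of $f$. It is a klt Fano variety of dimension $\le p$, on which $K_{X_0}$ and $D_0$ are $\Q$-linearly equivalent to multiples of $S_0$. Let $\hat X,\hat S,\hat D$ be the affine cones with respect to a Cartier multiple of $S_0$. We use \cite[Lemma 3.1]{Ko13}: a cone over a klt Fano variety is klt, and a cone over an lc pair is lc exactly when the log canonical divisor of the pair is a non-positive multiple of the polarisation. Thus $\hat X$ is klt and $(\hat X,\hat S+t\hat D)$ is lc. By Lemma \ref{l-gap}, $(\hat X,\hat S+\hat D)$ is lc at the vertex. So $-(K_{X_0}+S_0+D_0)$ is nef, and $-(K_X+D)$ is ample over $W$.
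\end{proof}

\begin{prop}\label{p-step}
In an extremal $(d,t)$-model with $t>\lambda_p$, suppose $\dim F\ge1$. Then
\begin{enumerate}
\item for every $q\le p$,
\[
h^{q,0}(D)\le h^{q,0}(F)+\Big(\sum_{b<q}h^{b,0}(F)\Big)\max_Eh^{q,0}(E);
\]
\item a non-uniruled projective variety $C$ of dimension $\le p$ which is dominated by $D$ is dominated by $F$ or by some $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Both conclusions of Proposition \ref{p-lef} hold for $F\subset X_0$ and every $b<p$. For $b<\dim F$ this is that proposition. For $b\ge\dim F$ they are vacuous, by Lemma \ref{l-uniruled}. The components of $F\cap S$ are components of general fibres of those $E$ which dominate $T$. We only use such $E$.

(i) Take a resolution $\tilde D$ of $D$ on which the transforms $\tilde E$ are smooth. Let $g\colon\tilde D\to T'$ be the contraction in the Stein factorisation of $\tilde D\to T$. Work over a small smooth open set $U\subset T'$, over which $g$ and all $g|_{\tilde E}$ are smooth. For $b<q$, the map of vector bundles
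\[
g_*\Omega^b_{\tilde D/U}\longrightarrow\bigoplus_Eg_*\Omega^b_{\tilde E/U}
\]
is injective, and its source has rank $h^{b,0}(F)$. By linear algebra over $\C(U)$, there is a set $J$ of at most $\sum_{b<q}h^{b,0}(F)$ components $E$ such that all these maps stay injective when the sum is taken over $J$.

Let $0\ne\alpha\in H^{q,0}(D)$ vanish on one fixed fibre over $U$. Its cohomology class, and hence $\alpha$ itself, vanishes on every fibre over $U$. Let $a$ be the largest integer such that $\alpha$ is a section of $g^*\Omega^a_U\wedge\Omega_{\tilde D}^{q-a}$. Then $a\ge1$, and $\alpha$ induces a non-zero section of $\Omega_U^a\otimes g_*\Omega^{q-a}_{\tilde D/U}$. Restriction to $\tilde E$ respects these filtrations, so $\alpha|_{\tilde E}\ne0$ for some $E\in J$. Thus $H^{q,0}(D)$ embeds in $H^{q,0}(F)\oplus\bigoplus_{E\in J}H^{q,0}(E)$.

(ii) Let $\phi\colon D\bir C$ be dominant. It is defined at the generic point of each $E$, by Lemma \ref{l-codim2}. For very general $F$, the closure $C_F$ of $\phi(F)$ contains a very general point of $C$, so it is not uniruled. If $C_F=C$, we are done. Otherwise $\dim C_F<p$, so a component of $F\cap S$ dominates $C_F$. The union of the closures of the $\phi(E)$ then contains $C_F$ for every very general $F$. Hence it is all of $C$.
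\end{proof}

\subsection{Reduction to extremal models}
Here $t>0$ is arbitrary. The MMP on $-S$ in the next proof comes from \cite[\S5]{BL21}. We repeat it until $D$ is no longer contracted to a point.

\begin{lem}\label{l-local}
Let $D$ be a $(d,t)$-divisor on a fibration $f\colon(X,B)\to Z$ with $\dim Z\ge1$. Then $D$ is birational either to a $(d,1)$-divisor, or to the divisor of an extremal $(d,t)$-model whose contraction is birational.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $z=f(D)$, and assume $Z$ is affine. Let $s\ge0$ be the lc threshold of $\mathfrak m_z\OO_X$ with respect to $(X,B)$. For $k\gg0$, add to $B$ the divisor $\frac sk\sum_{i=1}^kf^*H_i$, where the $H_i$ are defined by general linear combinations of generators of $\mathfrak m_z$. The pair stays lc and has an lc place $S$ over $z$. Pass to a $\Q$-factorial dlt model on which $S$ is a divisor. If the coefficient $\mu$ of $D$ is now $1$, we are done. So assume $\mu<1$.

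By (R2), we can run a terminating MMP on $K_X+B-S\sim_\Q-S$ over $Z$. It does not contract $S$. Since $S$ is vertical, it ends with a model on which $-S$ is nef over $Z$. On this model the fibre over $z$ is supported on $S$, because otherwise the connected fibre would contain a curve meeting $S$ but not contained in it. So $D$ is contracted at some step $X'\to W$. We keep the names $B,S,D$ on $X'$. The divisor $S$ is ample over $W$. If the image of $D$ has positive dimension, we have the required model.

\emph{Step 2.} Suppose $D$ is contracted to a point of $W$. The pair $(X',B-S)$ is $\Q$-factorial dlt, so $(X',\mu D)$ is klt. Hence $c:=\lct(X';D)>\mu$. The divisor
\[
-(K_{X'}+cD)\equiv(B-\mu D)-(c-\mu)D
\]
is ample over $W$. Shrinking $W$ and adding a general member to $cD$, we get a new log Calabi--Yau fibration $X'\to W$, on which $D$ has coefficient $c$ and is contracted to a point. Return to Step 1 with this fibration.

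The numbers $c$ obtained in successive rounds strictly increase, and each is the lc threshold of a prime divisor on a klt $d$-fold. By (R1) the process stops.
\end{proof}

\begin{lem}\label{l-rc}
Fix $d$ and a rational number $t\in(0,1)$. There is $\epsilon>0$ with the following property. Let $(R,B)$ be a rationally connected klt log Calabi--Yau pair of dimension $\le d$ which is not $\epsilon$-lc, and let $D$ be a prime divisor with $B\ge tD$. Then there are a birational contraction $R'\to R$ and a non-klt log Calabi--Yau pair $(R',B')$ in which the transform of $D$ has coefficient $\ge t$.
\end{lem}

\begin{proof}
After extracting a divisor by \cite[Corollary 1.4.3]{BCHM10}, we can assume that $R$ is $\Q$-factorial and that $B$ has a component $S$ with coefficient $>1-\epsilon$. Put $\Gamma_s=sS+tD$ if $S\ne D$, and $\Gamma_s=sS$ if $S=D$. For small rational $\delta>0$, the boundary $\Delta=B+\delta(B-\Gamma_1)$ is klt, and
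\[
K_R+\Delta\sim_\Q-\delta(K_R+\Gamma_1).
\]

Suppose this divisor is not pseudo-effective. An MMP leads to a Mori fibre space $R''\to V$ with $K_{R''}+\Gamma_1$ ample over $V$. The pair $(R'',B)$ is klt and log Calabi--Yau, and $B\ge\Gamma_{1-\epsilon}$. So $S$ is ample over $V$, and $K_{R''}+\Gamma_s\equiv0/V$ for some $s\in[1-\epsilon,1)$. If $\epsilon$ is small in terms of $d,t$, then $(R'',\Gamma_1)$ is lc by the first part of (R1). A general fibre is then a log Calabi--Yau pair with coefficients in $\{s,t\}$, in which $s$ occurs. By the second part of (R1), such numbers $s<1$ cannot accumulate at $1$. This is a contradiction for small $\epsilon$.

So $K_R+\Delta$ is pseudo-effective. By (R6), there is $\Theta\ge\Gamma_1$ with $K_R+\Theta\sim_\Q0$. As $(R,B)$ is klt and $(R,\Theta)$ is not, some rational convex combination $B'$ of $B$ and $\Theta$ is lc but not klt. It satisfies $B'\ge tD$.
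\end{proof}

The use of complements and of the boundedness of Fano varieties in the next proof follows a pattern familiar from \cite{B19,BQ25}.

\begin{prop}\label{p-red}
Fix $d$ and $t>0$. Every $(d,t)$-divisor is dominated by a variety of dimension $d-1$ of one of the following types:
\begin{itemize}
\item[(a)] a variety underlying a log Calabi--Yau pair;
\item[(b)] a product $P\times Y$, where $Y$ is $K$-trivial and the degree of $P$ is bounded in terms of $d,t$;
\item[(c)] the divisor of an extremal $(d,t)$-model.
\end{itemize}
Here we assume that $t$ is rational.
\end{prop}

\begin{proof}
We can assume $d\ge2$. Whenever the divisor $D$ has coefficient $1$, adjunction shows that $D^\nu$ is of type (a). So we assume that this never happens below. By Lemma \ref{l-local}, we can also assume that $D$ lies on a log Calabi--Yau pair $(X,B)$.

\emph{Step 1.} Suppose $(X,B)$ is not klt. Pass to a $\Q$-factorial dlt model and run an MMP with scaling on $K_X+B-\rddown B\sim_\Q-\rddown B$. It ends with a Mori fibre space. Let $f\colon X'\to W$ be the step contracting $D$ if there is one, and the final fibration otherwise. Some component $S$ of $\rddown B$ is ample over $W$. If $\dim f(D)\ge1$, we are in case (c). If $f(D)$ is a point and $\dim W\ge1$, we apply Lemma \ref{l-local}. In the remaining case, $X'$ is a $\Q$-factorial klt Fano variety of Picard number one containing $D$.

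\emph{Step 2.} In that case apply (R3) to $(X',tD)$ to get $B^+\ge tD$ with $n(K_{X'}+B^+)\sim0$. If $(X',B^+)$ is klt, then $X'$ is $\frac1n$-lc. So $D$ has bounded degree by (R4) and \S\ref{s-degree}, which is case (b).

Otherwise repeat Step 1 with a $\Q$-factorial dlt model $(X'',B'')$ of $(X',B^+)$. We claim that $(X'',B''-\rddown{B''})$ is $\frac1n$-lc. Positive log discrepancies of $(X'',B'')$ are at least $\frac1n$. At the generic point of an lc centre, $X''$ is smooth and $B''=\rddown{B''}$, so lc places have log discrepancy at least $1$ for the smaller pair. This proves the claim. Hence, if the MMP again ends with a Fano variety containing $D$, that variety is $\frac1n$-lc, and $D$ has bounded degree as before.

\emph{Step 3.} Suppose $(X,B)$ is klt. By (R5), $D$ is dominated by $D_R\times Y$, where $D_R$ has coefficient $\ge t$ in $B_R$. Take $\epsilon$ from Lemma \ref{l-rc}. If $(R,B_R)$ is $\epsilon$-lc, then $D_R$ has bounded degree by (R4) and \S\ref{s-degree}, which is case (b). Otherwise let $(R',B')$ be given by Lemma \ref{l-rc}, and apply Steps 1 and 2 to the non-klt $d$-dimensional pair $(R',B')\times Y$.
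\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.} We prove (i) and (ii) by induction on $d$, the case $d=1$ being trivial. Decreasing $t$ slightly, we assume it is rational. Both statements pass from a variety to any variety it dominates. So we can replace $D$ by one of the varieties in Proposition \ref{p-red}. Type (a) is settled by Lemmas \ref{l-cy} and \ref{l-tensor}. For type (b), statement (ii) is clear, and (i) follows from \S\ref{s-degree}, Lemma \ref{l-tensor} and the K\"unneth formula.

Consider type (c), with the notation of \S\ref{s-ext}. If $\dim F=0$, then $D\to W$ is birational because $t>\frac12$. So $D$ is dominated by $S^\nu$, which is of type (a). If $\dim F\ge1$, the induction hypothesis applies to $F$ and to every $E$, with a common constant $N'$. By Proposition \ref{p-step}, (i) and (ii) hold for $D$ with the constant $N'+pN'^2$.

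\emph{Step 2.} We prove (iii). By (ii), there is a dominant map $\psi\colon\tilde P\times\tilde Y\bir C$, where $\tilde Y$ is a resolution of $Y$ and $\tilde P$ is smooth and lies in a bounded family. Choose a very ample $H$ on $\tilde P$ of bounded degree $v$ such that $T_{\tilde P}(H)$ is globally generated. If $\tilde P$ is a point, put $v=0$.

Fix $m$, put $k=m\dim C$, and choose a general point $(x,y)\in\tilde P\times\tilde Y$. A non-zero $\sigma\in H^0(C,mK_C)$ pulls back to a non-zero section of $(\Omega^1_{\tilde P\times\tilde Y})^{\otimes k}$. By the K\"unneth formula and Lemma \ref{l-tensor}, its values along $\tilde P\times y$ give a non-zero section of
\[
\big(\Omega^1_{\tilde P}\oplus\OO_{\tilde P}^{\oplus\dim Y}\big)^{\otimes k}.
\]
This is a subbundle of a direct sum of copies of $\OO(kH)$, so the section vanishes at $x$ to order at most $kv$. Hence every non-zero $\sigma$ vanishes at the general point $\psi(x,y)$ to order at most $kv$.

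Let $e\le\kappa(C)$ be the dimension of the image of $C$ under $|mK_C|$, if this system is non-empty. Vanishing to order $>kv$ at a smooth point of the image imposes at most $\binom{kv+e}e$ conditions. Therefore
\[
h^0(C,mK_C)\le\binom{kv+e}{e}\le(pv+1)^p\,m^{\kappa(C)}.
\]
If $C$ is of general type, its volume is thus bounded, so $C$ is birationally bounded by \cite{HM06,Ta06}.

\emph{Step 3.} If $t=1$, then $D^\nu$ is of type (a). Lemmas \ref{l-cy} and \ref{l-tensor} give the first assertion of (iv). Step 2 applies with $v=0$ and gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-curves}]
Parts (ii) and (iii) follow from Theorem \ref{t-main} with $p=1$. For (i) we can assume $t$ is rational. For a variety $V$, let $\gamma(V)$ be the supremum of $\gon(C)/k$ over all generically finite covers $V'\bir V$ of degree $k$ and all curves $C$ dominated by $V'$. Put $\gamma=0$ for a point. Taking fibre products shows that $\gamma(V)\le\gamma(V_1)$ if $V_1$ is a generically finite cover of $V$. We will bound $\gamma(D)$ by induction on $d$. Recall that gonality does not increase on passing to the image of a curve.

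\emph{Step 1.} Suppose the Albanese map of a smooth model of $V$ is surjective. We show $\gamma(V)\le2$ by an argument of Abramovich and Harris \cite{AH91}. The general fibres of $V'\bir V$ give a non-constant family of effective divisors of degree $k$ on $C$. If their class is constant, then $\gon(C)\le k$. Otherwise the closure of the set of their classes is a translate $L+A$ of a non-zero abelian variety, consisting of effective classes. Writing $2L=(L+a)+(L-a)$ for $a\in A$ shows that $2L$ moves. So $\gon(C)\le2k$.

This applies to $K$-trivial varieties by \cite{Ka81}, and hence to varieties of type (a) by Lemma \ref{l-cy}. Restricting to general curve sections gives $\gamma(P)\le N$ if $P$ has degree $\le N$. Restricting to general fibres of the two projections gives $\gamma(P\times Y)\le\max\{\gamma(P),\gamma(Y)\}$. This settles type (b).

\emph{Step 2.} Let $D$ be of type (c). If $\dim F=0$, then $\gamma(D)\le\gamma(W)/t\le\gamma(S)/t\le2/t$. So assume $\dim F\ge1$. Let $D'\to D$ be a finite cover of degree $k$ with $D'$ normal, let $D'\bir C$ be dominant, and let $D'\to T'\to T$ be the Stein factorisation. If a general fibre of $D'\to T'$ dominates $C$, then $\gon(C)\le k\gamma(F)$.

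Otherwise $T'$ dominates $C$. Since $S$ is ample over $W$, some $E$ dominates $T$. A prime divisor of $D'$ over $E$ dominates $T'$, and its degree over $E$ is at most $k/t$ by Lemma \ref{l-codim2}. So $\gon(C)\le k\gamma(E)/t$. Both $\gamma(F)$ and $\gamma(E)$ are bounded by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3fold}]
We use \cite[Proposition 4.4]{BL21}: a curve with coefficient $\ge u$ on a log Calabi--Yau surface pair has gonality at most $\frac3u-1$, and has geometric genus at most $\frac2{2u-1}-1$ if $u>\frac12$.\footnote{We add a detail for the gonality on a minimal ruled surface over an elliptic curve. If there is no negative section, then $-K$ is nef and $K^2=0$, so every boundary component has arithmetic genus at most $1$. If there is a negative section, it has coefficient $1$. Every other component then has degree at most $1/u$ over the base, and so has gonality at most $2/u\le3/u-1$.}

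Apply Lemma \ref{l-local}. If $D$ is birational to a $(3,1)$-divisor, then by Lemma \ref{l-cy} it either has Kodaira dimension zero or is birationally ruled over a curve of genus at most $1$. In the latter case both bounds hold, because $t\le1$.

Otherwise $D$ is the exceptional divisor of an extremal model, and $T$ is a curve. The general fibres of $D\to T$ are unions of rational curves \cite{HM07}. So $D$ is birational to $\PP^1\times C$, where $D^\nu\to C\to T$ is the Stein factorisation. Choose $E$ dominating $T$, and a curve $E'\subset D^\nu$ over $E$. Then $E'$ dominates $C$. Let $\ell$ be as in Lemma \ref{l-codim2}. The degree of $E'\to E$ is at most $\ell$, and $E$ has coefficient at least $\ell t$ on the log Calabi--Yau pair obtained by adjunction to $S^\nu$. Therefore
\[
\gon(C)\le\ell\gon(E)\le\ell\Big(\frac3{\ell t}-1\Big)\le\frac3t-1 .
\]
If $t>\frac12$, then $\ell=1$, so $g(C)\le g(E^\nu)\le\frac2{2t-1}-1$. Example \ref{e-3fold} shows that the bounds are attained.
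\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AH91]{AH91} D. Abramovich, J. Harris. \emph{Abelian varieties and curves in $W_d(C)$}. Compositio Math. 78 (1991).

\bibitem[B12]{B12} C. Birkar. \emph{Existence of log canonical flips and a special LMMP}. Publ. Math. IH\'ES 115 (2012).

\bibitem[B19]{B19} C. Birkar. \emph{Anti-pluricanonical systems on Fano varieties}. Ann. of Math. 190 (2019).

\bibitem[B21]{B21} C. Birkar. \emph{Singularities of linear systems and boundedness of Fano varieties}. Ann. of Math. 193 (2021).

\bibitem[B23]{B23} C. Birkar. \emph{Singularities on Fano fibrations and beyond}. arXiv:2305.18770.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan. \emph{Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. 23 (2010).

\bibitem[BL21]{BL21} C. Birkar, K. Loginov. \emph{Bounding non-rationality of divisors on 3-fold Fano fibrations}. J. Reine Angew. Math. 779 (2021). Numbering as in arXiv:2007.15754.

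\bibitem[BQ24]{BQ24} C. Birkar, S. Qu. \emph{Irrationality of degenerations of Fano varieties}. arXiv:2401.07233.

\bibitem[BQ25]{BQ25} C. Birkar, S. Qu. \emph{Stein degree on log Calabi--Yau fibrations}. arXiv:2509.20948.

\bibitem[BQ26]{BQ26} C. Birkar, S. Qu. \emph{Stein degree over fields of characteristic zero}. arXiv:2610.16205.

\bibitem[D74]{D74} P. Deligne. \emph{Th\'eorie de Hodge, III}. Publ. Math. IH\'ES 44 (1974).

\bibitem[G15]{G15} Y. Gongyo. \emph{Remarks on the non-vanishing conjecture}. Adv. Stud. Pure Math. 65 (2015); arXiv:1201.1128.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr. \emph{Families of rationally connected varieties}. J. Amer. Math. Soc. 16 (2003).

\bibitem[HM06]{HM06} C. Hacon, J. McKernan. \emph{Boundedness of pluricanonical maps of varieties of general type}. Invent. Math. 166 (2006).

\bibitem[HM07]{HM07} C. Hacon, J. McKernan. \emph{On Shokurov's rational connectedness conjecture}. Duke Math. J. 138 (2007).

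\bibitem[HMX14]{HMX14} C. Hacon, J. McKernan, C. Xu. \emph{ACC for log canonical thresholds}. Ann. of Math. 180 (2014).

\bibitem[JQ26]{JQ26} X. Jiang, S. Qu. \emph{Stein degree on birational log Calabi--Yau fibrations}. arXiv:2611.25501.

\bibitem[Kk07]{Kk07} M. Kawakita. \emph{Inversion of adjunction on log canonicity}. Invent. Math. 167 (2007).

\bibitem[Ka81]{Ka81} Y. Kawamata. \emph{Characterization of abelian varieties}. Compositio Math. 43 (1981).

\bibitem[Ko94]{Ko94} J. Koll\'ar. \emph{Log surfaces of general type; some remarks}. Contemp. Math. 162 (1994).

\bibitem[Ko13]{Ko13} J. Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge Univ. Press (2013).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori. \emph{Birational geometry of algebraic varieties}. Cambridge Univ. Press (1998).

\bibitem[MW21]{MW21} S. Matsumura, J. Wang. \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}. arXiv:2105.14308.

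\bibitem[Mi87]{Mi87} Y. Miyaoka. \emph{Deformations of a morphism along a foliation and applications}. Proc. Sympos. Pure Math. 46 (1987).

\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori. \emph{A numerical criterion for uniruledness}. Ann. of Math. 124 (1986).

\bibitem[Pr01]{Pr01} Yu. Prokhorov. \emph{On log canonical thresholds, II}. arXiv:math/0104251.

\bibitem[Ta06]{Ta06} S. Takayama. \emph{Pluricanonical systems on algebraic varieties of general type}. Invent. Math. 165 (2006).

\bibitem[X14]{X14} C. Xu. \emph{Finiteness of algebraic fundamental groups}. Compositio Math. 150 (2014).

\end{thebibliography}

\end{document}
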